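\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathcal{E}_{\mathrm{s}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Rrx}{\mathbf{R}_{\mathbf{r}x}}
\newcommand{\Rrr}{\mathbf{R}_{\mathbf{rr}}}
\newcommand{\wopt}{\mathbf{w}_{\mathrm{opt}}}
\newcommand{\aopt}{a_{\mathrm{opt}}}
\newcommand{\xo}{x_{\mathrm{o}}}

\begin{document}
\title{A Geometric Derivation of the GMI of\\ Mixed-ADC Massive MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a massive multiple input multiple output (MIMO) receiver that mixes one-bit and high-resolution analog-to-digital converters (ADCs), Liang and Zhang found the generalized mutual information (GMI) in closed form, together with the best linear combiner. A short, self-contained proof of their result is presented. Earlier derivations express the GMI by a large-deviations formula and then optimize that formula over two parameters. Here both steps are replaced by one exact probability: the squared sine of the angle between a wrong length-$L$ codeword and the received block is at most $s$ with probability $s^{L-1}$. This yields achievability, and also a strong converse for the Gaussian ensemble under every scaling of the decoder. The proof carries over to the multi-user scenario and to ergodic fading channels, for which the lower bound of Liang and Zhang is shown to be exact.
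\end{abstract}

\section{Introduction}
A base station (BS) with hundreds of antennas can spend much of its circuit power on analog-to-digital converters (ADCs). One-bit ADCs are far cheaper than high-resolution ones, but they lose rate at high signal-to-noise ratio. As a compromise, the authors of \cite{liang} proposed a mixed-ADC architecture, in which only some antennas are quantized with high resolution. They measured its performance by the generalized mutual information (GMI), the largest rate supported by Gaussian random codebooks and nearest-neighbor decoding. Their main result \cite[Props.~1--3]{liang} states that the GMI equals $-\log(1-\kappa)$, where $\kappa$ is the squared correlation coefficient between the channel input and the combiner output. It also gives $\kappa$ in closed form and shows that the linear minimum mean square error (MMSE) combiner maximizes it.

The rate formula is imported in \cite{liang} from \cite{zhang}, which follows \cite{lapidothshamai}. Its derivation has three steps. A large-deviations argument expresses the GMI through a moment generating function; that function is evaluated for a noncentral chi-square variable; and the result is maximized over a Chernoff parameter and the scaling of the decoder. The authors of \cite{regression} and \cite{wang} extended this route to general output processing. The shortest treatment known to us is that of Kramer \cite[Sec.~I-D]{kramer}, who reduces the maximization to completing a square. It still relies on the general theory of mismatched decoding to show that the maximized quantity is the rate that the decoder supports.

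A separate line of work studies Gaussian codebooks through angles, beginning with the cones of Shannon \cite{shannon}. The author of \cite{lapidoth} treated nearest-neighbor decoding geometrically, including a converse for the ensemble, when the noise is additive and independent of the input. Closest to the present paper, the authors of \cite{lomnitz} showed that a correlation decoder achieves $-\frac12\log(1-\hat\rho^2)$ over any real channel with empirical correlation $\hat\rho$. The authors of \cite{yang} analyzed an angle-threshold decoder for fading channels by means of a beta distribution, of which Lemma~\ref{lem:angle} below is the simplest case.

In this paper we apply that distribution directly to the nearest-neighbor decoder of \cite{liang}, and so bypass all three steps above. Two observations make this possible. First, a codeword that is close to the received block in distance is also close to it in angle, which gives achievability. Second, a wrong codeword selected by its direction alone still has typical length, so a better angle becomes a smaller distance, whatever the scaling. This gives the converse. The only limit theorem used is the law of large numbers.

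The simplification claimed here lies in this proof of the rate formula. The other two parts of the result are classical in substance, and we prove them in full by short standard arguments. The closed form of $\kappa$ combines Bussgang's theorem \cite{bussgang}, \cite{demir} with the arcsine law \cite{sheppard}, \cite{vanvleck}, for which we use the planar argument familiar from \cite{goemans}. The optimal combiner follows from the orthogonality principle.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:gmi} proves the main result. Sections~\ref{sec:fading} and \ref{sec:mu} treat fading and multiple users, and Section~\ref{sec:conclusion} concludes. The appendix computes the correlations and checks our answer against the variational expression used in \cite{liang}.

\emph{Notation:} Superscripts $\mathrm{R}$ and $\mathrm{I}$ mark real and imaginary parts, and $\sgn(y)=\sgn(y^{\mathrm{R}})+i\sgn(y^{\mathrm{I}})$. Logarithms are natural and rates are in nats. For blocks $\mathbf{u},\mathbf{v}\in\mathbb{C}^L$ we use the normalized inner product $\langle\mathbf{u},\mathbf{v}\rangle=\frac1L\sum_l u^l(v^l)^*$ and its norm $\|\cdot\|$. For nonzero blocks we put $\rho(\mathbf{u},\mathbf{v})=\langle\mathbf{u},\mathbf{v}\rangle/(\|\mathbf{u}\|\|\mathbf{v}\|)$. Random quantities converge in probability as $L\to\infty$.

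\section{System Model}
\label{sec:model}
One user transmits to a BS with $N$ antennas over a fixed channel $\mathbf{h}\neq\mathbf{0}$ that the BS knows. In each channel use, antenna $n$ receives $y_n$ and delivers $r_n$, where
\begin{equation}
y_n=h_nx+z_n,\qquad
r_n=\begin{cases}y_n,&\text{if }\delta_n=1,\\ \sgn(y_n),&\text{if }\delta_n=0.\end{cases}
\end{equation}
The noise samples are $\mathcal{CN}(0,1)$, independent across antennas and time and independent of the input. The switch vector $\bm{\delta}\in\{0,1\}^N$ is arbitrary and marks the high-resolution ADCs. A linear combiner $\mathbf{w}\neq\mathbf{0}$ forms $\hat{x}=\mathbf{w}^H\mathbf{r}$.

A codebook of rate $R>0$ consists of $\lfloor e^{LR}\rfloor$ independent codewords $\mathbf{x}(m)\sim\mathcal{CN}(\mathbf{0},\Es\mathbf{I}_L)$, where $\Es>0$. Given the block $\mathbf{f}=(\hat{x}^1,\ldots,\hat{x}^L)$ of combiner outputs, the decoder picks the message that minimizes
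\begin{equation}
D(m)=\|\mathbf{f}-a\,\mathbf{x}(m)\|^2,
\end{equation}
where $a\in\mathbb{C}$ is a fixed scaling parameter. Ties have probability zero unless $a=0$, and we count them as errors. Let $P_{\mathrm{e}}$ be the error probability averaged over messages and codebooks. As in \cite[Sec.~III-A]{liang}, the GMI $I_{\mathrm{GMI}}(\mathbf{w},\bm{\delta})$ is the supremum of the rates at which $P_{\mathrm{e}}\to0$ for some $a$; it is zero if there is no such rate.

With $x\sim\mathcal{CN}(0,\Es)$, define $\Rrx=\E[\mathbf{r}x^*]$, $\Rrr=\E[\mathbf{r}\mathbf{r}^H]$, and
\begin{equation}
\kappa=\frac{|\E[\hat{x}x^*]|^2}{\Es\,\E[|\hat{x}|^2]},\qquad
\aopt=\frac{\E[\hat{x}x^*]}{\Es}.
\label{eq:kappa}
\end{equation}
Given $x$, the $r_n$ are independent and nonconstant, so
\begin{equation}
\operatorname{Var}(\hat{x}\mid x)=\sum_{n=1}^N|w_n|^2\operatorname{Var}(r_n\mid x)>0.
\label{eq:nondeg}
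\end{equation}
Thus $\hat{x}$ is neither zero nor a multiple of $x$. It follows that $\Rrr$ is positive definite and that $\kappa<1$.

\section{GMI and Optimal Combining}
\label{sec:gmi}
Propositions~\ref{prop:gmi}--\ref{prop:comb} below form the main result of \cite{liang}, with the same numbering.

\subsection{GMI for a Given Combiner}
The idea is that the transmitted codeword makes an angle with $\mathbf{f}$ whose squared sine is about $1-\kappa$, while the best of $e^{LR}$ wrong codewords reaches a squared sine of about $e^{-R}$. The GMI is the rate at which these two numbers meet. The following lemma supplies the second number.

\begin{lem}
\label{lem:angle}
Let $L\geq2$, let $\mathbf{f}\neq\mathbf{0}$ be fixed, let $\mathbf{g}\sim\mathcal{CN}(\mathbf{0},\Es\mathbf{I}_L)$, and put $\rho=\rho(\mathbf{g},\mathbf{f})$. Then $\|\mathbf{g}\|$, $|\rho|$ and $\arg\rho$ are independent, $\arg\rho$ is uniform, and
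\begin{equation}
\Pr\{1-|\rho|^2\leq s\}=s^{L-1},\qquad 0<s\leq1.
\end{equation}
\end{lem}

\begin{proof}
The law of $\mathbf{g}$ is unitarily invariant. Hence its direction, which determines $\rho$, is independent of its length, and we may take $\mathbf{f}=(1,0,\ldots,0)$. By scaling, take $\Es=1$. Then $\rho=g_1/\sqrt{|g_1|^2+S}$ with $S=\sum_{l\geq2}|g_l|^2$, and the phase of $g_1$ is uniform and independent of $(|g_1|,S)$. The $|g_l|^2$ are independent exponential variables of mean one. So, with $\lambda=1/s-1$,
\[
\Pr\{1-|\rho|^2\leq s\}=\Pr\{|g_1|^2\geq\lambda S\}=\E[e^{-\lambda S}]=(1+\lambda)^{-(L-1)}=s^{L-1}.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:gmi}
For given $\mathbf{w}$ and $\bm{\delta}$,
\begin{equation}
I_{\mathrm{GMI}}(\mathbf{w},\bm{\delta})=-\log(1-\kappa)=\log\left(1+\frac{\kappa}{1-\kappa}\right).
\label{eq:gmi}
\end{equation}
At every rate below this value, $P_{\mathrm{e}}\to0$ with $a=\aopt$. At every rate above it, $P_{\mathrm{e}}\to1$ for every $a$.
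\end{prop}

\begin{proof}
By symmetry, let message $1$ be sent, and write $\rho_m=\rho(\mathbf{x}(m),\mathbf{f})$. The other codewords are independent of $(\mathbf{x}(1),\mathbf{f})$. Conditionally on this pair, Lemma~\ref{lem:angle} therefore applies to each of them whenever $\mathbf{f}\neq\mathbf{0}$. By the law of large numbers,
\begin{equation}
\|\mathbf{x}(1)\|^2\to\Es,\qquad
\|\mathbf{f}\|^2\to\E[|\hat{x}|^2],\qquad
\langle\mathbf{f},\mathbf{x}(1)\rangle\to\E[\hat{x}x^*].
\label{eq:lln}
\end{equation}
In particular, $\mathbf{f}\neq\mathbf{0}$ with probability tending to one, and $|\rho_1|^2\to\kappa$.

\emph{Achievability.} Let $1-\kappa<s<e^{-R}$ and $a=\aopt$. By \eqref{eq:lln}, $D(1)/\|\mathbf{f}\|^2\to1-\kappa$. The squared distance from $\mathbf{f}$ to the complex line through $\mathbf{x}(m)$ is $(1-|\rho_m|^2)\|\mathbf{f}\|^2$, and $a\,\mathbf{x}(m)$ lies on that line. So if $D(m)\leq D(1)<s\|\mathbf{f}\|^2$, then $1-|\rho_m|^2\leq s$. Lemma~\ref{lem:angle} and the union bound give
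\begin{equation}
P_{\mathrm{e}}\leq\Pr\{D(1)\geq s\|\mathbf{f}\|^2\}+e^{LR}s^{L-1}\to0.
\end{equation}

\emph{Converse.} Let $e^{-R}<s<1-\kappa$, and let $a\neq0$, the case $a=0$ being trivial. Choose $\varphi\in(0,\pi/2)$ so small that $\tau=\sqrt{1-s}\,\cos\varphi$ exceeds $\sqrt{\kappa}$. Call $m\geq2$ a \emph{rival} if
\[
1-|\rho_m|^2\leq s\quad\text{and}\quad|\arg(a\rho_m)|\leq\varphi.
\]
A rival satisfies $(a\rho_m)^{\mathrm{R}}\geq|a|\tau$. By Lemma~\ref{lem:angle}, the wrong messages are rivals independently, each with probability $(\varphi/\pi)s^{L-1}$. Since $e^{LR}s^{L-1}\to\infty$, a rival exists with probability tending to one.

Let $\mu$ be the first rival, or $\mu=2$ if there is none. This index depends on the wrong codewords only through their directions. Hence $\|\mathbf{x}(\mu)\|$ has the same law as $\|\mathbf{x}(2)\|$, and $\|\mathbf{x}(\mu)\|^2\to\Es$. Now expand
\[
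D(m)=\|\mathbf{f}\|^2+|a|^2\|\mathbf{x}(m)\|^2-2\|\mathbf{f}\|\,\|\mathbf{x}(m)\|\,(a\rho_m)^{\mathrm{R}}.
\]
When a rival exists, this gives
\begin{equation}
D(1)-D(\mu)\geq|a|^2\big(\|\mathbf{x}(1)\|^2-\|\mathbf{x}(\mu)\|^2\big)
+2|a|\,\|\mathbf{f}\|\big(\tau\|\mathbf{x}(\mu)\|-|\rho_1|\,\|\mathbf{x}(1)\|\big).
\end{equation}
The right side converges to $2|a|\sqrt{\Es\E[|\hat{x}|^2]}\,(\tau-\sqrt{\kappa})>0$. Hence $P_{\mathrm{e}}\to1$.
\end{proof}

Besides $0<\E[|\hat{x}|^2]<\infty$ and $\kappa<1$, the proof uses just two properties of the channel: the limits \eqref{eq:lln}, and the independence of the unsent codewords from $(\mathbf{x}(1),\mathbf{f})$.

To evaluate $\kappa$, let $\mathbf{\Sigma}=\E[\mathbf{y}\mathbf{y}^H]=\Es\mathbf{h}\mathbf{h}^H+\mathbf{I}$, and put
\begin{equation}
\sigma_n=\sqrt{\Sigma_{nn}},\qquad
c_{nk}=\frac{\Sigma_{nk}}{\sigma_n\sigma_k},\qquad
\gamma_n=\delta_n+(1-\delta_n)\frac{2}{\sqrt{\pi}\,\sigma_n}.
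\end{equation}

\begin{prop}
\label{prop:corr}
For given $\mathbf{w}$ and $\bm{\delta}$,
\begin{equation}
\kappa=\frac{|\mathbf{w}^H\Rrx|^2}{\Es\,\mathbf{w}^H\Rrr\mathbf{w}},\qquad
\aopt=\frac{\mathbf{w}^H\Rrx}{\Es},
\label{eq:quot}
\end{equation}
where $(\Rrx)_n=\gamma_nh_n\Es$ and
\begin{equation}
(\Rrr)_{nk}=
\begin{cases}
\gamma_n\gamma_k\Sigma_{nk},&\text{if }\delta_n=1\text{ or }\delta_k=1,\\[2pt]
\frac{4}{\pi}\left(\arcsin c_{nk}^{\mathrm{R}}+i\arcsin c_{nk}^{\mathrm{I}}\right),&\text{if }\delta_n=\delta_k=0.
\end{cases}
\label{eq:Rrr}
\end{equation}
\end{prop}

The proof is in Appendix-A. Formula \eqref{eq:Rrr} includes the diagonal, where it gives $|h_n|^2\Es+1$ for a high-resolution antenna and $2$ for a one-bit antenna. Written out case by case, it is the matrix of \cite[Prop.~2]{liang}.

\subsection{Optimization of Linear Combiner}
By \eqref{eq:gmi}, the best combiner is the one with the largest $\kappa$.

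\begin{prop}
\label{prop:comb}
For given $\mathbf{h}$ and $\bm{\delta}$, the GMI is maximized by the linear MMSE combiner $\wopt=\Rrr^{-1}\Rrx$, for which
\begin{equation}
\kappa=\aopt=\frac{1}{\Es}\Rrx^H\Rrr^{-1}\Rrx.
\label{eq:kopt}
\end{equation}
\end{prop}

\begin{proof}
Put $\xo=\wopt^H\mathbf{r}$. Then $\E[\mathbf{r}(x-\xo)^*]=\Rrx-\Rrr\wopt=\mathbf{0}$, so $\xo$ is the orthogonal projection of $x$ onto the span of the $r_n$, that is, the linear MMSE estimate. For every combiner we thus have $\E[\hat{x}x^*]=\E[\hat{x}\xo^*]$. The Cauchy--Schwarz inequality in \eqref{eq:kappa} gives $\kappa\leq\E[|\xo|^2]/\Es$. For $\hat{x}=\xo$, both $\kappa$ and $\aopt$ equal this bound, which is the right side of \eqref{eq:kopt}.
\end{proof}

\section{Ergodic Fading Channels}
\label{sec:fading}
Now let the channel vary, with $\E[\mathbf{h}^H\mathbf{h}]<\infty$, and let the BS observe side information $v$, either $\mathbf{h}$ itself or an estimate of it. The process $(\mathbf{h}^l,v^l)$ is independent of the message, the codebook and the noise. It is either stationary and ergodic, or constant on blocks of a fixed length and i.i.d.\ across blocks. Fix a switching rule $\bm{\delta}(v)$, and allow any combiner $\mathbf{w}(v)$ with $0<\E[|\hat{x}|^2]<\infty$. As in \cite[Sec.~IV]{liang}, the scaling $a$ is a constant. Let $\wopt(v)$ and $\kappa(v)$ be given by Proposition~\ref{prop:comb}, with $\Rrx$ and $\Rrr$ computed conditionally on $v$.

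\begin{prop}
\label{prop:fading}
The largest GMI over all such combiners is $-\log(1-\E[\kappa(v)])$.
\end{prop}

\begin{proof}
The limits \eqref{eq:lln} hold by the ergodic theorem, and \eqref{eq:nondeg} holds conditionally on $(\mathbf{h},v)$. So Proposition~\ref{prop:gmi} applies, with the expectations in \eqref{eq:kappa} also taken over the fading. Put $\xo=\wopt(v)^H\mathbf{r}$. Given $v$, the error $x-\xo$ is orthogonal to $\mathbf{r}$, so again $\E[\hat{x}x^*]=\E[\hat{x}\xo^*]$ for every combiner. As before, the largest $\kappa$ is $\E[|\xo|^2]/\Es=\E[\kappa(v)]$.
\end{proof}

Thus the lower bounds of \cite[Props.~4 and 5]{liang} are equalities; in the second, both sides carry the same factor for the training overhead. The upper bounds there follow from Jensen's inequality. Analogous formulas for nonlinear processing and for $v$-dependent scaling appear in \cite{wang}.

\section{Extension to Multi-User Scenario}
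\label{sec:mu}
Let $M$ users with independent Gaussian codebooks transmit, so that $y_n=\sum_{\iota=1}^Mh_{\iota n}x_\iota+z_n$. User $j$, whose channel is nonzero, is decoded with the others treated as noise. Take $x=x_j$, and condition on all the inputs in \eqref{eq:nondeg}. The proofs of Propositions~\ref{prop:gmi}--\ref{prop:fading} then go through unchanged, with
\begin{equation}
\Sigma_{nk}=\Es\sum_{\iota=1}^Mh_{\iota n}h_{\iota k}^*+\mathbf{1}\{n=k\},\qquad
(\Rrx)_n=\gamma_nh_{jn}\Es.
\end{equation}
This gives \cite[Props.~6 and 7]{liang}, and the lower bound in the latter is again exact.

\section{Conclusion}
\label{sec:conclusion}
The GMI of the mixed-ADC receiver is determined by comparing two angles: the one that the received block makes with the transmitted codeword, and the smallest one that it makes with a wrong codeword. The exact law of a wrong codeword's angle settles both achievability and the ensemble converse, with no large-deviations theorem and no optimization over decoder parameters. The argument depends on the unitary invariance of the Gaussian ensemble, and so does not extend as it stands to finite constellations.

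\section*{Appendix}
\subsection{Derivation of the Correlations}
\begin{lem}
\label{lem:sign}
Let $u$ and $v$ be jointly circularly symmetric complex Gaussian with unit variances, and let $c=\E[uv^*]$. Then
\begin{equation}
\E[u\sgn(v)^*]=\frac{2c}{\sqrt{\pi}},\qquad
\E[\sgn(u)\sgn(v)^*]=\frac{4}{\pi}\left(\arcsin c^{\mathrm{R}}+i\arcsin c^{\mathrm{I}}\right).
\end{equation}
\end{lem}

\begin{proof}
The variable $u-cv$ has mean zero and is independent of $v$, and $v^{\mathrm{R}},v^{\mathrm{I}}$ are independent $\mathcal{N}(0,1/2)$ variables. Hence
\[
\E[u\sgn(v)^*]=c\,\E[v\sgn(v)^*]=c\,\E\big[|v^{\mathrm{R}}|+|v^{\mathrm{I}}|\big]=2c/\sqrt{\pi}.
\]

The real part of the second expectation is $\E[\sgn(u^{\mathrm{R}})\sgn(v^{\mathrm{R}})]+\E[\sgn(u^{\mathrm{I}})\sgn(v^{\mathrm{I}})]$. By circular symmetry, both of these real pairs have correlation coefficient $c^{\mathrm{R}}$. Up to scale, each is distributed as the projections of a standard planar Gaussian vector onto two unit vectors at angle $\beta=\arccos c^{\mathrm{R}}$. The two signs differ on two sectors of opening $\beta$, hence with probability $\beta/\pi$. Each term is therefore $1-2\beta/\pi=(2/\pi)\arcsin c^{\mathrm{R}}$. Finally, replacing $v$ by $iv$ multiplies both $c$ and the expectation by $-i$, so the formula for the real part implies the one for the imaginary part.
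\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
Substituting $\hat{x}=\mathbf{w}^H\mathbf{r}$ in \eqref{eq:kappa} gives \eqref{eq:quot}. Apply Lemma~\ref{lem:sign} to $u=y_n/\sigma_n$ and $v=y_k/\sigma_k$. The second identity gives the case $\delta_n=\delta_k=0$ of \eqref{eq:Rrr}. The first gives the case $\delta_n=1$, $\delta_k=0$, and by conjugation the opposite case. The case $\delta_n=\delta_k=1$ is immediate. Treating $x$ as one more unquantized output gives $\E[r_nx^*]=\gamma_n\E[y_nx^*]=\gamma_nh_n\Es$.
\end{proof}

\subsection{Agreement with the Variational Expression}
The calculation in \cite{liang} starts from the expression $\sup_{a\in\mathbb{C},\,\theta<0}J(a,\theta)$ for the GMI, where
\begin{equation}
J(a,\theta)=\theta\,\E[|\hat{x}-ax|^2]-\frac{\theta\,\E[|\hat{x}|^2]}{t}+\log t,\qquad t=1-\theta|a|^2\Es.
\end{equation}
Nothing above depends on this expression. For readers who take it as the definition, we check that it has the value \eqref{eq:gmi}, by the square completion of \cite[Sec.~I-D]{kramer}. With $b=-\theta a^*\Es/t$, expanding both sides shows that
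\begin{equation}
J(a,\theta)=1+\log t-\frac{t}{\Es}\E[|x-b\hat{x}|^2].
\end{equation}
Since $\E[|x-b\hat{x}|^2]\geq(1-\kappa)\Es$ and $\log\xi\leq\xi-1$ for $\xi=t(1-\kappa)$, we get
\[
J(a,\theta)\leq1+\log t-t(1-\kappa)\leq-\log(1-\kappa).
\]
The choice $a=\aopt$ and $\theta=-1/\big((1-\kappa)\E[|\hat{x}|^2]\big)$ gives $b=\E[x\hat{x}^*]/\E[|\hat{x}|^2]$ and $t=1/(1-\kappa)$, so both inequalities are then equalities.

\end{document}
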